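\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Lower bounds for capacity and transfinite diameter]{Sharp $L^p$ lower bounds for capacity and transfinite diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ransford recently bounded the logarithmic capacity of a compact plane set from below by the least $L^2$-norm of a monic polynomial. We prove the sharp form of this bound in $L^p$ for $0<p\le2$, and show that no such bound exists for $p>2$. Up to polar sets, the extremal sets are exactly the lemniscates of the appropriate degree if $p=2$, and the disks if $p<2$. We also extend the bound to plurisubharmonic weights and to $\CC^d$. This yields a sequence of sharp least-squares lower bounds for the transfinite diameter in $\CC^d$, the first of which says that balls have the largest volume for a given transfinite diameter.
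\end{abstract}

\maketitle

\section{Introduction}

The logarithmic capacity $c(K)$ of a compact set $K\subset\CC$ is easy to estimate from above. If $\cP_m$ denotes the family of monic polynomials of degree $m$, then
\begin{equation}\label{E:Chebyshev}
c(K)=\inf_{m\ge1}\ \inf_{q\in\cP_m}\|q\|_{L^\infty(K)}^{1/m},
\end{equation}
where $\|q\|_{L^\infty(K)}:=\max_K|q|$. Our reference for this and other facts from plane potential theory is \cite{Ra95}. Compact sets are always assumed to be non-empty.

This article is about estimates in the other direction. Writing $A$ for area measure, we set
\[
\lambda_{m,p}(K):=\inf_{q\in\cP_m}\int_K|q|^p\,dA\qquad(m\ge0,\ p>0).
\]
Ransford \cite[Theorem~1.1]{Ra26} recently proved that every compact set $K\subset\CC$ satisfies
\begin{equation}\label{E:Ransford}
c(K)^{2m+2}\ge\frac{m+1}{\pi}\,\lambda_{m,2}(K)\qquad(m\ge0).
\end{equation}
(His statement is phrased in terms of derivatives of monic polynomials of degree $m+1$.) The case $m=0$ is P\'olya's area inequality. The case $m=1$ is an inequality for the moment of inertia, due to P\'olya--Szeg\H o and Hansen--Nadirashvili. We refer to \cite{Ra26} for the history.

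Our first theorem extends \eqref{E:Ransford} to the largest possible range of exponents and determines all the cases of equality. By a \emph{lemniscate of degree $n$} we mean a set $\{z:|P(z)|\le r^n\}$ with $P\in\cP_n$ and $r>0$. Its capacity is $r$.

\begin{theorem}\label{T:plane}
Let $K\subset\CC$ be compact, let $m\ge0$ and let $0<p\le2$. Then
\begin{equation}\label{E:plane}
c(K)^{mp+2}\ge\frac{mp+2}{2\pi}\,\lambda_{m,p}(K).
\end{equation}
When $c(K)>0$, equality holds if and only if $K$ is the union of a polar set and
\begin{enumerate}[\rm(i)]
\item a lemniscate of degree $m+1$, if $p=2$;
\item a closed disk, if $0<p<2$.
\end{enumerate}
By contrast, if $p>2$ and $m\ge1$, then $\lambda_{m,p}$ is unbounded on the family of compact sets of capacity $1$.
\end{theorem}

For comparison, \eqref{E:Ransford} and H\"older's inequality give \eqref{E:plane} only with the constant $(m+1)^{p/2}/\pi$, which has the wrong order of growth in $m$ when $p<2$. For $p=2$, the theorem shows that \eqref{E:Ransford} is strict outside an explicit family of sets.

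The inequality \eqref{E:plane} is an instance of a principle valid in every dimension. Let $V$ be Lebesgue measure on $\CC^d$. For a non-zero polynomial $Q$ on $\CC^d$, let $\widehat Q$ be its homogeneous part of highest degree.

\begin{theorem}\label{T:weighted}
Let $U$ be a plurisubharmonic function on $\CC\times\CC^d$, bounded below, such that $U(e^{i\theta}\tau,e^{i\theta}z)=U(\tau,z)$ for all real $\theta$. Let $H\ne0$ be a homogeneous polynomial on $\CC^d$, and let $0<p\le2$. Then there is a polynomial $Q$ with $\widehat Q=H$ and
\begin{equation}\label{E:weighted}
\int_{\CC^d}|Q(z)|^pe^{-U(1,z)}\,dV(z)\le\int_{\CC^d}|H(z)|^pe^{-U(0,z)}\,dV(z).
\end{equation}
\end{theorem}

Here are two consequences in the plane. If $K$ is non-polar, with equilibrium measure $\omega$, we write
\begin{equation}\label{E:g}
g(z):=\int\log|z-\zeta|\,d\omega(\zeta)-\log c(K)\qquad(z\in\CC)
\end{equation}
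for its Green's function with pole at infinity.

\begin{corollary}\label{C:plane}
Let $K\subset\CC$ be compact and non-polar, and let $0<p\le2$.
\begin{enumerate}[\rm(i)]
\item For $m\ge0$ and $s>mp+2$,
\[
\inf_{q\in\cP_m}\int_\CC|q|^pe^{-sg}\,dA\le\frac{2\pi s}{(mp+2)(s-mp-2)}\,c(K)^{mp+2}.
\]
\item For $n\ge2$, the Coulomb gas partition function $\int_{K^n}\prod_{i<j}|z_i-z_j|^p\,dV$ is at most that of a disk of radius $c(K)$.
\end{enumerate}
\end{corollary}

Letting $s\to\infty$ in (i) returns \eqref{E:plane}. The choice $p=2$, $s=2m+4$ gives the upper bound in a theorem of He, Testorf and Wang \cite[Theorem~C and the following remark]{HTW}. Thus (i) contains both their upper bound and Ransford's inequality.

For a compact set $K\subset\CC^d$, the part of the disk of radius $c(K)$ is played by
\[
K_\infty:=\bigl\{z\in\CC^d:|\widehat P(z)|\le\|P\|_{L^\infty(K)}\text{ for all polynomials }P\ne0\bigr\},
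\]
a polynomial version of the Robin indicatrix of $K$. If $d=1$, then $K_\infty$ is exactly the disk $|z|\le c(K)$, by \eqref{E:Chebyshev}.

\begin{corollary}\label{C:indicatrix}
Let $K\subset\CC^d$ be compact, let $H\ne0$ be a homogeneous polynomial, and let $0<p\le2$. Then
\[
\inf_{\widehat Q=H}\int_K|Q|^p\,dV\le\int_{K_\infty}|H|^p\,dV.
\]
\end{corollary}

From this we shall extract lower bounds for the Fekete--Leja transfinite diameter $\delta(K)$, which equals $c(K)$ when $d=1$. Order the multi-indices by length, and lexicographically within each length. Let $\cP_\alpha$ consist of the polynomials of the form $z^\alpha+(\text{a combination of earlier monomials})$, and put
\[
t_\alpha(K):=\inf_{Q\in\cP_\alpha}\|Q\|_{L^\infty(K)},\qquad
\lambda_\alpha(K):=\inf_{Q\in\cP_\alpha}\int_K|Q|^2\,dV.
\]
Let $N_m$ be the number of multi-indices of length $m$. Zaharjuta \cite{Za75} proved that
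\begin{equation}\label{E:Zaharjuta}
\delta(K)=\lim_{m\to\infty}\prod_{|\alpha|=m}t_\alpha(K)^{1/(mN_m)}.
\end{equation}
For the closed Euclidean unit ball $B$, one has $\lambda_\alpha(B)=\pi^d\alpha!/(|\alpha|+d)!$ and, by \cite{Je91}, $\delta(B)=\exp(-\frac12\sum_{j=2}^d\frac1j)$. We define
\[
\beta_m(K):=\delta(B)\prod_{|\alpha|=m}\Bigl(\frac{\lambda_\alpha(K)}{\lambda_\alpha(B)}\Bigr)^{1/(2(m+d)N_m)}\qquad(m\ge0),
\]
a quantity computable from finitely many moments of $K$. We also need a version of $\delta$ that disregards sets of small volume:
\[
\delta_V(K):=\lim_{\epsilon\to0^+}\inf\bigl\{\delta(F):F\subset K\text{ compact},\ V(K\setminus F)<\epsilon\bigr\}.
\]

\begin{theorem}\label{T:diameter}
For every compact set $K\subset\CC^d$ and every $m\ge0$,
\begin{equation}\label{E:diameter}
\delta(K)\ge\beta_m(K),
\end{equation}
with equality if $K$ is a ball. Moreover,
\begin{equation}\label{E:asymp}
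\lim_{m\to\infty}\beta_m(K)=\sup_{m\ge0}\beta_m(K)=\delta_V(K).
\end{equation}
\end{theorem}

For $d=1$, the inequality \eqref{E:diameter} is \eqref{E:Ransford}, and \eqref{E:asymp} corresponds to \cite[Theorem~1.2]{Ra26}, where the limit is described as a minimal carrier capacity. For $m=0$, we obtain a sharp P\'olya inequality in $\CC^d$:
\[
V(K)\le\frac{\pi^d}{d!}\exp\Bigl(d\sum_{j=2}^d\frac1j\Bigr)\,\delta(K)^{2d}.
\]
Inequalities of P\'olya type in $\CC^d$, for a different capacity, appear in \cite{BJZ05}.

The proofs draw on several earlier ideas. The use of a Cauchy transform and of the auxiliary function $\rho$ in Section~2 comes from \cite{Ra26}, and so does the pattern of the proof of \eqref{E:asymp}. The case $p=2$ of Theorem~\ref{T:weighted} is an extension theorem from the hyperplane at infinity, and should be seen as a close relative of the sharp extension theorems in \cite{BL16} and \cite{HTW}. We derive it from the Ohsawa--Takegoshi theorem by taking tensor powers, a device used by B\l ocki \cite{Bl14} to estimate Bergman kernels. The passage to $p<2$ in that theorem follows an idea of Berndtsson and P\u aun \cite{BP10}. Finally, Lemma~\ref{L:Gram} is a special case of an inequality of Berman \cite{Be10}.

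%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{T:plane}}

If $A(K)=0$, then \eqref{E:plane} is trivial, and it is strict when $c(K)>0$. So we assume that $A(K)>0$. Then $c:=c(K)>0$. Also $\int_K|q|^p\,dA$ tends to infinity with the size of the coefficients of $q\in\cP_m$, so the infimum defining $\lambda_{m,p}(K)$ is attained and positive.

Let $\Omega$ be the unbounded component of $\CC\setminus K$. We use the following standard properties of the function \eqref{E:g}; see \cite[Chapters~3 and~4]{Ra95}. It is non-negative and subharmonic on $\CC$, with $\Delta g=2\pi\omega$. It is harmonic on $\Omega$, and $g(z)=\log(|z|/c)+o(1)$ at infinity. It vanishes on $K$ outside a polar set, hence almost everywhere on $K$. Being upper semicontinuous and non-negative, it is continuous wherever it vanishes. Lastly, $\omega$ is the harmonic measure of $\Omega\cup\{\infty\}$ at $\infty$.

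Two lemmas prepare the way. The first is a substitute for orthogonality.

\begin{lemma}\label{L:variation}
Let $q\in\cP_m$ attain $\lambda_{m,p}(K)$, and let $a$ be a zero of $q$ of multiplicity $k$. If $j$ is an integer with $1\le j\le k$ and $j<kp+2$, then
\[
\int_K\frac{|q(z)|^p}{(z-a)^j}\,dA(z)=0.
\]
\end{lemma}

\begin{proof}
Put $u:=(z-a)^{-j}$. For $|\zeta|=1$ and $0<t\le1$, we have $q(1+t\zeta u)\in\cP_m$, so
\[
\int_K|q|^p\,\frac{|1+t\zeta u|^p-1}{t}\,dA\ge0.
\]
The modulus of the integrand is at most $C_p|q|^p(|u|+|u|^{\max(1,p)})$. This is integrable on $K$, because $kp-j>-2$ and $qu$ is a polynomial. Letting $t\to0$, we get $\operatorname{Re}\bigl(\zeta\int_K|q|^pu\,dA\bigr)\ge0$. As $\zeta$ is arbitrary, the integral vanishes.
\end{proof}

The second lemma is a weighted energy inequality. Subscripts $z$ and $\overline z$ denote Wirtinger derivatives.

\begin{lemma}\label{L:energy}
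Let $\varphi(z):=\sum_a\theta_a\log|z-a|$ be a finite sum with $\theta_a\ge0$, let $\nu>0$, and set $\psi:=\varphi+2\nu g$. Let $F\in W^{1,2}_{\rm loc}(\CC)$ be continuous on $\CC$ and holomorphic off $K$. Suppose that $\rho:=|F|^2e^\psi$ has a finite limit $\rho(\infty)$ at infinity. Then
\begin{equation}\label{E:energy}
\int_K|F_{\overline z}|^2e^\varphi\,dA\ge\pi\nu\rho(\infty)+\int_\CC|F_z+\psi_zF|^2e^\psi\,dA.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and real-valued. In $L^2(e^\phi dA)$, the formal adjoint of $\partial_{\overline z}$ is $-(\partial_z+\phi_z)$, and $[\partial_{\overline z},\partial_z+\phi_z]=\frac14\Delta\phi$. Integration by parts therefore gives the Bochner--Kodaira identity
\begin{equation}\label{E:BK}
\int|u_{\overline z}|^2e^\phi\,dA=\int|u_z+\phi_zu|^2e^\phi\,dA+\frac14\int|u|^2e^\phi\Delta\phi\,dA
\end{equation}
for $u\in C_c^\infty(\CC)$. By density, it holds for all compactly supported $u\in W^{1,2}(\CC)$.

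Choose $T>1$ with $K\subset\{|z|<T\}$. Let $\chi$ equal $1$ for $|z|\le T$, equal $0$ for $|z|\ge T^2$, and equal $2-\log|z|/\log T$ in between. Then $\int|\nabla\chi|^2\,dA=2\pi/\log T$. We apply \eqref{E:BK} with $u:=\chi F$ and $\phi:=\psi*\eta_\epsilon$, where $\eta_\epsilon$ is a standard radial mollifier.

Since $\psi$ is subharmonic, $\phi$ decreases to $\psi$ as $\epsilon\downarrow0$, and $\phi_z\to\psi_z$ almost everywhere. Also $\phi\ge\psi\ge\varphi$ and $\Delta\phi\ge4\pi\nu\,\omega*\eta_\epsilon$. So the last term of \eqref{E:BK} is at least $\pi\nu\int|u|^2e^\varphi(\omega*\eta_\epsilon)\,dA$. This tends to $\pi\nu\int|F|^2e^\varphi\,d\omega$, because $|u|^2e^\varphi$ is continuous. Using dominated convergence on the left of \eqref{E:BK} and Fatou's lemma on the right, we obtain
\[
\int|u_{\overline z}|^2e^\psi\,dA\ge\int_{|z|<T}|F_z+\psi_zF|^2e^\psi\,dA+\pi\nu\int|F|^2e^\varphi\,d\omega.
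\]
As $g=0$ almost everywhere on $K$, the left-hand side equals
\[
\int_K|F_{\overline z}|^2e^\varphi\,dA+\int|\chi_{\overline z}|^2\rho\,dA.
\]
The function $\rho$ is bounded, so the second of these integrals tends to $0$ as $T\to\infty$.

To finish, we need $\rho(\infty)\le\int|F|^2e^\varphi\,d\omega$. On $\Omega$ we have $\rho=\exp(2\log|F|+\psi)$, so $\rho$ is subharmonic there, and its singularity at $\infty$ is removable. At each $\zeta\in\partial\Omega$ outside a polar set, $\rho$ has the limit $|F(\zeta)|^2e^{\varphi(\zeta)}$. By the extended maximum principle \cite[Theorem~3.6.9]{Ra95}, $\rho$ is at most the solution of the generalized Dirichlet problem on $\Omega\cup\{\infty\}$ with the continuous boundary data $|F|^2e^\varphi$. The value of that solution at $\infty$ is $\int|F|^2e^\varphi\,d\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
\emph{Step 1: the inequality.}
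Let $q\in\cP_m$ attain $\lambda:=\lambda_{m,p}(K)$, and put $\nu:=1+mp/2$. We must show that $\lambda\le\pi c^{2\nu}/\nu$.

Let $Z$ be the zero set of $q$, and let $k_a$ be the multiplicity of $a\in Z$. Define
\[
j_a:=\min\{k_a,\lfloor k_ap/2\rfloor+1\},\qquad\theta_a:=2j_a-k_ap.
\]
Then $1\le j_a\le k_a$ and $j_a<k_ap+1$. If $p=2$, then every $\theta_a$ is zero, and if $p<2$, then every $\theta_a$ is positive. Set
\[
R(z):=\prod_{a\in Z}(z-a)^{j_a},\qquad l:=\deg R,\qquad\varphi(z):=\sum_{a\in Z}\theta_a\log|z-a|,
\]
so that $e^\varphi=|R|^2/|q|^p$. Finally, let
\[
f:=1_K\frac{|q|^p}{R},\qquad F(z):=\frac1\pi\int_K\frac{f(\zeta)}{z-\zeta}\,dA(\zeta).
\]
Since $k_ap-j_a>-1$, we have $f\in L^r(\CC)$ for some $r>2$. By the standard properties of the Cauchy transform \cite[Chapter~4]{AIM09}, $F$ is continuous, belongs to $W^{1,2}_{\rm loc}(\CC)$, and satisfies $F_{\overline z}=f$. In particular,
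\[
\int_K|F_{\overline z}|^2e^\varphi\,dA=\int_K|q|^p\,dA=\lambda.
\]

The rational functions $\zeta^i/R(\zeta)$ for $0\le i<l$, as well as $\zeta^l/R(\zeta)-1$, are linear combinations of the functions $(\zeta-a)^{-j}$ with $a\in Z$ and $1\le j\le j_a$. So Lemma~\ref{L:variation} gives $\int\zeta^if\,dA=0$ for $0\le i<l$ and $\int\zeta^lf\,dA=\lambda$. Consequently
\[
F(z)=\frac\lambda\pi z^{-l-1}+O(|z|^{-l-2})\qquad(|z|\to\infty).
\]
With $\psi:=\varphi+2\nu g$, we have $e^{\psi(z)}\sim|z|^{2l+2}/c^{2\nu}$. Hence Lemma~\ref{L:energy} applies with $\rho(\infty)=\lambda^2/(\pi^2c^{2\nu})$, and it yields
\begin{equation}\label{E:remainder}
\lambda\ge\frac{\nu\lambda^2}{\pi c^{2\nu}}+\int_\CC|F_z+\psi_zF|^2e^\psi\,dA.
\end{equation}
This proves \eqref{E:plane}.

\medskip
\emph{Step 2: the Green's function of an extremal set.}
Suppose that equality holds in \eqref{E:plane}. Let $n:=m+1$ if $p=2$, and $n:=1$ if $p<2$. We claim that there is $P\in\cP_n$ such that
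\begin{equation}\label{E:claim}
|P|=c^ne^{ng}\quad\text{on }\Omega.
\end{equation}

By \eqref{E:remainder}, $F_z+\psi_zF=0$ almost everywhere. The function $g$ is subharmonic and locally bounded, so it belongs to $W^{1,2}_{\rm loc}(\CC)$. Thus $\overline Fe^\psi\in W^{1,2}_{\rm loc}(\CC\setminus Z)$, and
\[
(\overline Fe^\psi)_{\overline z}=e^\psi\,\overline{(F_z+\psi_zF)}=0\quad\text{on }\CC\setminus Z.
\]
As $\overline Fe^\psi$ is locally bounded on $\CC$, Weyl's lemma and Riemann's theorem on removable singularities provide an entire function $h$ such that
\begin{equation}\label{E:h}
h=\overline Fe^\psi\quad\text{almost everywhere.}
\end{equation}
By continuity, \eqref{E:h} holds at every point of $\Omega$. The behaviour of $F$ and $\psi$ at infinity shows that $h$ is a polynomial of degree exactly $l+1$. From \eqref{E:h} we also see that $h$ vanishes to order at least $\theta_a$ at each $a\in Z$. On $\Omega$, the function $Fh=\rho$ is both holomorphic and real, hence constant. Therefore
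\begin{equation}\label{E:hmod}
|h|^2=\rho(\infty)\,e^{\varphi+2\nu g}\quad\text{on }\Omega.
\end{equation}

If $p=2$, then $\varphi=0$ and $\nu=l+1=m+1$. So \eqref{E:claim} holds with $P$ the monic multiple of $h$, the constant being fixed by the behaviour of $g$ at infinity.

Now let $p<2$. Differentiating $\overline F=he^{-\psi}$ with respect to $z$ gives $\overline fe^\psi=h'-\psi_zh$ almost everywhere. The gradient of a Sobolev function vanishes almost everywhere on its zero set, so both $g$ and $g_z$ vanish almost everywhere on $K$. It follows that $R=h'-\varphi_zh$ almost everywhere on $K$. Both sides are rational and $A(K)>0$, so they agree identically. Every point of $Z$ is a zero of $h$, since $\theta_a>0$. Putting $\theta_b:=0$ for $b\notin Z$, we can thus write
\[
\frac{R(z)}{h(z)}=\sum_{b:\,h(b)=0}\frac{\ord_bh-\theta_b/2}{z-b}.
\]
All the numerators are positive, because $\ord_bh\ge\max(1,\theta_b)$. So $h/R$ vanishes at every zero of $h$, and in particular at every zero of $R$. Hence $h/R$ is a polynomial. Its degree is $1$, so $h$ has just one distinct zero $b$, and $Z\subset\{b\}$. By \eqref{E:hmod}, $e^g$ is a constant multiple of a power of $|z-b|$ on $\Omega$. The behaviour at infinity forces $e^g=|z-b|/c$, which is \eqref{E:claim}.

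\medskip
\emph{Step 3: the shape of an extremal set.}
Let $L:=\{|P|\le c^n\}$. By \eqref{E:claim}, $|P|=c^n$ on $\partial\Omega$ outside a polar set. Each component of $\CC\setminus\overline\Omega$ is bounded and has its boundary in $\partial\Omega$, so it lies in $L$, by the extended maximum principle. Hence $K\setminus L$ is polar.

Suppose that $L\not\subset K$. Since $L$ is the closure of its interior, $A(L\setminus K)>0$. If $q_L$ attains $\lambda_{m,p}(L)$, then Step~1, applied to $L$, gives
\[
\lambda\le\int_K|q_L|^p\,dA<\int_L|q_L|^p\,dA\le\frac{\pi c^{2\nu}}{\nu}.
\]
This contradicts the assumed equality. So $K$ is the union of $L$ and a polar set.

\medskip
\emph{Step 4: the listed sets are extremal.}
Adjoining a polar set affects neither side of \eqref{E:plane}, and neither does translation. If $q\in\cP_m$, then the mean of $|q|^p$ over the circle $|z|=t$ is at least $t^{mp}$, by the submean inequality for $|w^mq(1/w)|^p$ at $w=0$. So $z^m$ is a minimizer for each disk centred at $0$, and equality in \eqref{E:plane} follows.

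Next let $L=\{|P|\le r^n\}$, where $P\in\cP_n$ and $n=m+1$. If $S$ is a polynomial of degree less than $n$, then $\sum_{P(z)=w}S(z)$ does not depend on $w$, by Newton's identities. The substitution $w=P(z)$ therefore gives
\[
\int_LS'\,\overline{P'}\,dA=\int_{|w|\le r^n}\frac{d}{dw}\Bigl(\sum_{P(z)=w}S(z)\Bigr)\,dA(w)=0,
\qquad\int_L|P'|^2\,dA=n\pi r^{2n}.
\]
Thus $P'/n$ attains $\lambda_{m,2}(L)$, and $\lambda_{m,2}(L)=\pi r^{2n}/n$, as required.

\medskip
\emph{Step 5: exponents $p>2$.}
Let $n=m+1\ge2$, let $P(z):=z^n-T$ with $T>1$, and let $L_T:=\{|P|\le1\}$. Then $c(L_T)=1$. Since $\int_{L_T}|P'|^2\,dA=n\pi$ and $\min_{L_T}|P'|\to\infty$, we have $A(L_T)\to0$ as $T\to\infty$. By Step~4 and H\"older's inequality,
\[
\pi/n=\lambda_{m,2}(L_T)\le\lambda_{m,p}(L_T)^{2/p}A(L_T)^{1-2/p}.
\]
Hence $\lambda_{m,p}(L_T)\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorem~\ref{T:weighted} and Corollaries~\ref{C:plane} and~\ref{C:indicatrix}}

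We use the Ohsawa--Takegoshi theorem \cite{OT87} in the following form \cite[Theorem~1]{Bl13}, where $\DD$ is the open unit disk. \emph{If $\Phi$ is plurisubharmonic on $\DD\times\CC^n$ and $G_0$ is entire on $\CC^n$, then there is a holomorphic function $G$ on $\DD\times\CC^n$ with $G(0,\cdot)=G_0$ and}
\begin{equation}\label{E:OT}
\int_{\DD\times\CC^n}|G|^2e^{-\Phi}\,dV\le\pi\int_{\CC^n}|G_0|^2e^{-\Phi(0,\cdot)}\,dV.
\end{equation}
What matters below is that the constant does not depend on $n$.

\begin{lemma}\label{L:L2}
Let $U$ and $H$ be as in Theorem~\ref{T:weighted}, and let $r>0$. Then
\[
\min_{\widehat Q=H}\int_{rB}|Q|^2e^{-U(1,\cdot)}\,dV\le\int_{\CC^d}|H|^2e^{-U(0,\cdot)}\,dV.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $J$ and the right-hand side $I$. We may assume that $I<\infty$. Let $m:=\deg H$ and $d\mu:=1_{rB}e^{-U(1,\cdot)}dV$. The minimum $J$ is attained by a polynomial $Q$ that is orthogonal in $L^2(\mu)$ to all polynomials of degree less than $m$.

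For fixed $x\in\CC^d$, the function $\tau\mapsto U(\tau,\tau x)$ is subharmonic and radial, so
\begin{equation}\label{E:monotone}
U(\tau,\tau x)\le U(1,x)\qquad(|\tau|\le1).
\end{equation}

Fix $k\ge1$. For $z=(z^1,\dots,z^k)\in(\CC^d)^k$, set
\[
\Phi(\tau,z):=\sum_{i=1}^kU(\tau,z^i),\qquad G_0(z):=\prod_{i=1}^kH(z^i).
\]
By \eqref{E:OT}, $G_0$ has an extension $G$ with $\int|G|^2e^{-\Phi}\,dV\le\pi I^k$. Replace $G$ by
\[
\frac1{2\pi}\int_0^{2\pi}e^{-ikm\theta}G(e^{i\theta}\tau,e^{i\theta}z)\,d\theta.
\]
This preserves $G(0,\cdot)$ and, by the invariance of $\Phi$, does not increase the norm. So we may assume that $G$ is a homogeneous polynomial of degree $km$ in $(\tau,z)$.

The polynomial $G(1,x)-\prod_iQ(x^i)$ then has degree less than $km$. Each of its monomials has degree less than $m$ in at least one of the blocks $x^i$, and so is orthogonal to $\prod_iQ(x^i)$ in $L^2(\mu^{\otimes k})$, by Fubini's theorem. Hence
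\[
\int_{\CC^{dk}}|G(1,x)|^2e^{-\Phi(1,x)}\,dV(x)\ge\int|G(1,x)|^2\,d\mu^{\otimes k}(x)\ge J^k.
\]
For $0<|\tau|<1$, the substitution $z=\tau x$ and \eqref{E:monotone} now give
\[
\int_{\CC^{dk}}|G(\tau,z)|^2e^{-\Phi(\tau,z)}\,dV(z)\ge|\tau|^{2k(m+d)}J^k.
\]
Integrating over $\tau\in\DD$, we find that
\[
\frac{\pi J^k}{k(m+d)+1}\le\pi I^k.
\]
Taking $k$-th roots and letting $k\to\infty$ gives $J\le I$.
\end{proof}

For a polynomial $S$ of degree $n$, we write $\widetilde S(\tau,z):=\tau^nS(z/\tau)$. This is a homogeneous polynomial with $\widetilde S(1,\cdot)=S$ and $\widetilde S(0,\cdot)=\widehat S$.

\begin{proof}[Proof of Theorem~\ref{T:weighted}]
Let $I$ be the right-hand side of \eqref{E:weighted}, which we may assume finite. Fix $r\ge1$ and let $d\mu:=1_{rB}e^{-U(1,\cdot)}dV$. Among the polynomials $S$ with $\widehat S=H$, choose one, $S=S_r$, that minimizes $\int|S|^p\,d\mu$. For $\epsilon>0$, the function
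\[
U+(1-p/2)\log(|\widetilde S|^2+\epsilon)
\]
satisfies the same hypotheses as $U$, because $p\le2$. Applying Lemma~\ref{L:L2} to it, we obtain $Q$ with $\widehat Q=H$ and
\[
\int\frac{|Q|^2}{(|S|^2+\epsilon)^{1-p/2}}\,d\mu
\le\int_{\CC^d}\frac{|H|^2e^{-U(0,\cdot)}}{(|H|^2+\epsilon)^{1-p/2}}\,dV\le I.
\]
By the choice of $S$ and H\"older's inequality,
\[
\int|S|^p\,d\mu\le\int|Q|^p\,d\mu\le I^{p/2}\Bigl(\int(|S|^2+\epsilon)^{p/2}\,d\mu\Bigr)^{1-p/2}.
\]
Letting $\epsilon\to0$, we deduce that
\[
\int_{rB}|S_r|^pe^{-U(1,\cdot)}\,dV\le I\qquad(r\ge1).
\]
In particular, the coefficients of $S_r$ are bounded independently of $r$. So $S_r$ converges along some sequence $r\to\infty$. The limit has highest part $H$ and satisfies \eqref{E:weighted}, by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:plane}]
Write $c:=c(K)$ and
\[
W(\tau,z):=\max\Bigl\{0,\ \int\log|z-\tau\zeta|\,d\omega(\zeta)-\log c\Bigr\}\qquad(\tau,z\in\CC).
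\]
This function satisfies the hypotheses of Theorem~\ref{T:weighted}, with $W(1,z)=g(z)$ and $W(0,z)=\log^+(|z|/c)$.

(i) Take $U:=sW$ and $H:=z^m$. The right-hand side of \eqref{E:weighted} is then
\[
2\pi c^{mp+2}\Bigl(\frac1{mp+2}+\frac1{s-mp-2}\Bigr).
\]

(ii) Let $H(z):=\prod_{i<j}(z_i-z_j)$ and $w:=(|H|^2+\epsilon)^{p/2-1}$. Apply Theorem~\ref{T:weighted} in $\CC^n$, with exponent $2$ and with $U(\tau,z):=s\sum_iW(\tau,z_i)-\log w(z)$, where $s>0$. As $g=0$ almost everywhere on $K$, we get $Q$ with $\widehat Q=H$ and
\[
\int_{K^n}|Q|^2w\,dV\le\int_{\CC^n}|H|^p\prod_{i=1}^n\max(1,|z_i|/c)^{-s}\,dV.
\]
A monomial of degree less than $n(n-1)/2$ has two equal exponents. It is therefore fixed by a transposition of the variables, and this transposition preserves $w$ and changes the sign of $H$. Hence $Q-H$ is orthogonal to $H$ in $L^2(K^n,w\,dV)$, and the left-hand side is at least $\int_{K^n}|H|^2w\,dV$. Now let $\epsilon\to0$ and $s\to\infty$.
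\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:indicatrix}]
The open sets $\{|\widehat P|>1\}$ with $\|P\|_{L^\infty(K)}\le1$ have union $\CC^d\setminus K_\infty$. Choose a sequence $(P_j)$ of such polynomials for which these sets still cover $\CC^d\setminus K_\infty$, taking $P_1,\dots,P_d$ to be small positive multiples of the coordinate functions. Apply Theorem~\ref{T:weighted} to
\[
U_n:=n\sum_{j=1}^n\log^+|\widetilde P_j|.
\]
Since $U_n(1,\cdot)=0$ on $K$, we get
\[
\inf_{\widehat Q=H}\int_K|Q|^p\,dV\le\int_{\CC^d}|H|^pe^{-U_n(0,\cdot)}\,dV.
\]
The right-hand side is finite for large $n$, and $e^{-U_n(0,\cdot)}$ decreases to the indicator function of $K_\infty$. Dominated convergence completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{T:diameter}}

Corollary~\ref{C:indicatrix} compares $K$ with $K_\infty$. One more lemma will allow us to compare $K_\infty$ with a ball. For a compact set $E\subset\CC^d$, put
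\[
\Gamma_m(E):=\det\Bigl(\int_Ez^\alpha\overline{z^{\gamma}}\,dV\Bigr)_{|\alpha|=|\gamma|=m}.
\]
Let $v_k(z)$ be the column vector $(\sqrt{k!/\alpha!}\,z^\alpha)_{|\alpha|=k}$, and let $\sigma$ be normalized surface measure on $\partial B$. Distinct monomials are orthogonal in both $L^2(\sigma)$ and $L^2(B)$, and
\begin{equation}\label{E:v}
|v_k(z)|=|z|^k,\qquad\int v_kv_k^*\,d\sigma=\frac1{N_k}\,\mathrm{Id}.
\end{equation}

The lemma below is a case of \cite[Corollary~2]{Be10}. For completeness we prove it, by the same concavity argument. This rests on the following theorem of Berndtsson \cite[Theorem~1.2]{Be09}. \emph{Let $\mathcal L$ be a holomorphic line bundle over a compact K\"ahler manifold $Y$ with canonical bundle $\mathcal K_Y$. Suppose that the pull-back of $\mathcal L$ to $\CC\times Y$ carries a smooth metric of semipositive curvature. Then the induced $L^2$-metrics on $H^0(Y,\mathcal K_Y\otimes\mathcal L)$ define a Nakano semipositive bundle over $\CC$.} In particular, minus the logarithm of the Gram determinant of a fixed basis is subharmonic on $\CC$.

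\begin{lemma}\label{L:Gram}
Let $k\ge1$, let $M$ be an invertible $N_k\times N_k$ matrix, and let $E:=\{z\in\CC^d:|Mv_k(z)|\le1\}$. Then, for all $m\ge0$,
\[
\Bigl(\frac{\Gamma_m(E)}{\Gamma_m(B)}\Bigr)^{1/(2(m+d)N_m)}\le|\det M|^{-1/(kN_k)}.
\]
\end{lemma}

\begin{proof}
If $d=1$, both sides equal the radius of the disk $E$. So let $d\ge2$. By polar decomposition, we may assume that $M=e^X$ with $X$ Hermitian. For real $t$, let $E_t:=\{|e^{tX}v_k|\le1\}$, so that $E_0=B$ and $E_1=E$. Define
\[
\Lambda(t):=\log\bigl(\Gamma_m(E_t)/\Gamma_m(B)\bigr).
\]

The function $\frac{m+d}{k}\log|e^{\tau X}v_k(z)|^2$ is smooth and plurisubharmonic for $\tau\in\CC$ and $z\ne0$, and it depends on $\tau$ only through $t=\operatorname{Re}\tau$. It defines a semipositive metric on the pull-back of $\mathcal O(m+d)$ to $\CC\times Y$, where $Y:=\mathbb P^{d-1}$. The sections of $\mathcal K_Y\otimes\mathcal O(m+d)=\mathcal O(m)$ are the homogeneous polynomials $H$ of degree $m$. Writing $z=\zeta\cdot(1,x)$ and integrating over $\zeta\in\CC$, we get
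\[
\int_{E_t}|H|^2\,dV=\frac{\pi}{m+d}\int_{\CC^{d-1}}\frac{|H(1,x)|^2}{|e^{tX}v_k(1,x)|^{2(m+d)/k}}\,dV(x).
\]
Up to a constant factor, this is the $L^2$-metric in Berndtsson's theorem. Therefore $-\Lambda(\operatorname{Re}\tau)$ is subharmonic, which means that $\Lambda$ is concave.

In polar coordinates, we have $\Lambda(t)=\log\det D(t)$, where
\[
D(t):=N_m\int v_mv_m^*\,|e^{tX}v_k|^{-2(m+d)/k}\,d\sigma.
\]
By \eqref{E:v}, $D(0)=\mathrm{Id}$ and
\[
\Lambda'(0)=\tr D'(0)=-\frac{2(m+d)N_m}{k}\int v_k^*Xv_k\,d\sigma=-\frac{2(m+d)N_m}{kN_k}\tr X.
\]
Since $\Lambda(0)=0$, concavity gives $\Lambda(1)\le\Lambda'(0)$. As $\tr X=\log|\det M|$, this is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diameter}]
If $V(K)=0$, then $\delta_V(K)$ and all the $\beta_m(K)$ vanish. So assume that $V(K)>0$. Then the infima $t_\alpha(K)$ and $\lambda_\alpha(K)$ are attained and positive.

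Fix $m\ge0$ and $k\ge1$. For $|\alpha|=k$, let $T_\alpha\in\cP_\alpha$ attain $t_\alpha(K)$. Define a matrix $M$ by
\[
Mv_k(z)=\Bigl(\frac{\widehat T_\alpha(z)}{\sqrt{N_k}\,t_\alpha(K)}\Bigr)_{|\alpha|=k}.
\]
By the definition of $\cP_\alpha$, this matrix is triangular. From \eqref{E:v} we have $t_\alpha(B)\le\|z^\alpha\|_{L^\infty(B)}\le\sqrt{\alpha!/k!}$, and so
\begin{equation}\label{E:detM}
|\det M|^{-1}=\prod_{|\alpha|=k}\sqrt{\frac{N_k\,k!}{\alpha!}}\;t_\alpha(K)\le\prod_{|\alpha|=k}\sqrt{N_k}\,\frac{t_\alpha(K)}{t_\alpha(B)}.
\end{equation}
The set $E:=\{|Mv_k|\le1\}$ contains $K_\infty$, since $|\widehat T_\alpha|\le t_\alpha(K)$ on $K_\infty$.

Apply the Gram--Schmidt process in $L^2(E)$ to the monomials of degree $m$. It produces homogeneous polynomials $H_\alpha\in\cP_\alpha$ such that $\prod_{|\alpha|=m}\int_E|H_\alpha|^2\,dV=\Gamma_m(E)$. Every $Q$ with $\widehat Q=H_\alpha$ belongs to $\cP_\alpha$, so Corollary~\ref{C:indicatrix} gives $\lambda_\alpha(K)\le\int_E|H_\alpha|^2\,dV$. Hence
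\[
\prod_{|\alpha|=m}\lambda_\alpha(K)\le\Gamma_m(E),\qquad\text{while}\qquad\prod_{|\alpha|=m}\lambda_\alpha(B)=\Gamma_m(B).
\]
By Lemma~\ref{L:Gram} and \eqref{E:detM},
\[
\frac{\beta_m(K)}{\delta(B)}\le N_k^{1/(2k)}\prod_{|\alpha|=k}\Bigl(\frac{t_\alpha(K)}{t_\alpha(B)}\Bigr)^{1/(kN_k)}.
\]
Now let $k\to\infty$. Since $N_k\le(k+1)^{d-1}$, the right-hand side tends to $\delta(K)/\delta(B)$, by \eqref{E:Zaharjuta}. This proves \eqref{E:diameter}. Equality holds for $B$ by definition. It then holds for all balls, because $\beta_m$ and $\delta$ are translation invariant and homogeneous of degree one under dilations.

We turn to \eqref{E:asymp}. Choose compact sets $F_j\subset K$ with $V(K\setminus F_j)\to0$ and $\delta(F_j)\to\delta_V(K)$. The moments of $F_j$ converge to those of $K$. Each $\lambda_\alpha$ is a quotient of two Gram determinants of monomials, and these determinants are positive for $K$. So $\beta_m(F_j)\to\beta_m(K)$, and \eqref{E:diameter}, applied to $F_j$, gives
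\begin{equation}\label{E:upper}
\beta_m(K)\le\delta_V(K)\qquad(m\ge0).
\end{equation}

For the reverse estimate, let $Q_\alpha\in\cP_\alpha$ attain $\lambda_\alpha(K)$. For large $C$, consider the compact set
\[
F:=\bigl\{z\in K:|Q_\alpha(z)|^2\le C(1+|\alpha|)^{2d}\lambda_\alpha(K)\text{ for all }\alpha\bigr\}.
\]
By Chebyshev's inequality, $V(K\setminus F)\le C^{-1}\sum_\alpha(1+|\alpha|)^{-2d}$, and the series converges. Using the definition of $F$ and the bound $\lambda_\alpha(B)\le V(B)t_\alpha(B)^2$, we obtain
\[
\frac{\lambda_\alpha(K)}{\lambda_\alpha(B)}\ge\frac{1}{C(1+m)^{2d}V(B)}\Bigl(\frac{t_\alpha(F)}{t_\alpha(B)}\Bigr)^2\qquad(|\alpha|=m).
\]
By \eqref{E:Zaharjuta}, it follows that $\liminf_{m\to\infty}\beta_m(K)\ge\delta(F)$. As $C\to\infty$, we have $V(K\setminus F)\to0$, and therefore
\[
\liminf_{m\to\infty}\beta_m(K)\ge\delta_V(K).
\]
Together with \eqref{E:upper}, this proves \eqref{E:asymp}.
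\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{AI tools declaration}
The proofs and the text of this article were produced by an AI system. They have not been checked by a human referee.

\end{document}
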